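# Infinite words determined by higher-order languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that the infinite words determined by indexed languages are exactly the morphic words. Indexed languages form order 2 of the hierarchy of higher-order languages. We prove the corresponding theorem at every order: the infinite words determined by order-$n$ languages are exactly those generated by deterministic recursion schemes of order $n$. This holds both with and without the safety restriction. More generally, every infinite order-$n$ language has a limit word generated by an order-$n$ scheme, and such a scheme can be computed.

## 1. Introduction

A language $L$ *determines* an infinite word $\alpha$ if $L$ is infinite and consists of prefixes of $\alpha$. For a class $\mathcal C$ of languages, $\omega(\mathcal C)$ is the class of words determined by its members. We call $\alpha$ a *limit* of $L$ if every prefix of $\alpha$ is a prefix of a word of $L$. If $L$ determines $\alpha$, then $\alpha$ is its only limit.

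Let $\mathcal L_n$ be the class of word languages of nondeterministic grammars of order at most $n$. Let $\mathcal W_n$ be the class of infinite words generated by deterministic grammars, called *schemes*, of order at most $n$. A superscript $\mathrm s$ restricts to safe grammars. Definitions are in Section 2.

The classes $\mathcal L_n^{\mathrm s}$ form the Maslov hierarchy of order-$n$ pushdown languages [7]. The classes $\mathcal L_n$ correspond to collapsible pushdown automata [9]. Both hierarchies give the context-free languages at order 1 and the indexed languages at order 2 [1]. They differ from order 7 onwards, at the latest [15].

### Previous results

- At order 1, the determined words are the ultimately periodic words (Book [4]). An ultimately periodic limit of an infinite context-free language can be computed; see [8].
- At order 2, the determined words are the morphic words (Smith [14]). These are also the infinite words at level 2 of the pushdown hierarchy (Braud and Carayol [5]).
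- At higher orders, Asada and Kobayashi [3], building on Parys [13], showed that an infinite language in $\mathcal L_n$ contains an infinite family of values of $\lambda$-terms $C[D^k[t]]$. They derived a pumping lemma for the scattered-subword order, unconditional for $n\le 3$ and conditional on a conjecture in general. These results do not identify the determined words.

I know of no previous characterization of $\omega(\mathcal L_n)$ or $\omega(\mathcal L_n^{\mathrm s})$ for any $n\ge3$.

### New results

**Theorem A.** *Let $n\ge1$. Every infinite language in $\mathcal L_n$ has a limit in $\mathcal W_n$. Every infinite language in $\mathcal L_n^{\mathrm s}$ has a limit in $\mathcal W_n^{\mathrm s}$. In both cases a scheme for such a limit can be computed from the grammar.*

**Theorem B.** *For every $n\ge1$,*
$$\omega(\mathcal L_n)=\mathcal W_n\qquad\text{and}\qquad\omega(\mathcal L_n^{\mathrm s})=\mathcal W_n^{\mathrm s}.$$

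*Proof of Theorem B from Theorem A.* Theorem A gives both inclusions from left to right. Conversely, take a scheme for $\alpha$. Replace each letter $a$ by a nonterminal with the two rules $\lambda z.\,a\,z$ and $\lambda z.\,\mathsf{end}$. The resulting grammar generates all prefixes of $\alpha$. Its order is at most $n$, and it is safe if the scheme is. ∎

With [5], the case $n=2$ is Smith's theorem. Nonmorphic words appear at order 3, for example $\prod_{k\ge0}ab^{2^{2^k}}$.

There are two further consequences.

1. By the equivalences between grammars and automata [7, 9, 10], if a nondeterministic order-$n$ pushdown automaton accepts an infinite set of prefixes of $\alpha$, then a *deterministic* one of the *same order* accepts the set of all prefixes of $\alpha$. The same holds for collapsible automata.
2. Both language classes are closed under intersection with regular languages. Applying Theorem A to $L\cap u\Sigma^*$ shows that the limits generated by order-$n$ schemes are dense among all limits of $L$. In particular, every isolated limit is so generated.

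### Method and credit

The main difficulty is to print only the part of each prefix that has not been printed already, without raising the order.

We first reduce to a grammar with one loop. In a computation with a marked prefix we then find two repeatable parts. Repeating the first makes the marked prefix grow. Repeating the second, a suitable number of times, leaves that prefix exactly unchanged. Exchanging repetitions of one for repetitions of the other marks two successive prefixes in the *same* computation, so we can print their difference.

Our runs are a form of the Krivine machine, or of Ong's traversals [11]. The lower bound in Lemma 3 adapts Parys's flags and markers [13]; we add an upper bound. Proposition 5 is a version of the iteration lemma of [3] that also preserves safety. The weight in Lemma 6 is inspired by Parys's counting of duplicated productive arguments [12]. Apart from standard facts about the simply typed $\lambda$-calculus, the proof of Theorem A uses only one external result, the Yield Theorem below.

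## 2. Grammars and runs

### Grammars

A type has the form $\sigma=\sigma_1\to\dots\to\sigma_a\to o$. Its order is $0$ if $a=0$, and $1+\max_i\operatorname{ord}\sigma_i$ otherwise. It is *homogeneous* if the $\sigma_i$ are homogeneous and their orders are nonincreasing.

A *long term* has the form $\lambda\vec y.\,h\,N_1\cdots N_a$. The *head* $h$ is a variable, nonterminal or terminal, the *operands* $N_i$ are long terms, and $h\,N_1\cdots N_a$ has type $o$.

A *grammar* has finitely many typed nonterminals, a start symbol $S:o$, and finitely many rules $A\to N$, where $N$ is a long term of the type of $A$ with no free variables. Rewriting is outside-in. The order of the grammar is the largest order of a nonterminal. A *scheme* has exactly one rule for each nonterminal.

A grammar is *safe* if its types are homogeneous and no operand $N$ has a free variable of order less than $\operatorname{ord}N$. These definitions agree with the usual applicative ones, by $\eta$-expansion and $\lambda$-lifting.

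In a *word grammar*, the terminals are unary letters and a nullary symbol $\mathsf{end}$. In a *tree grammar*, they are a binary symbol $\mathsf{cat}$, nullary letters, and a nullary symbol $\varepsilon$. The *yield* of a finite tree is its sequence of letters from left to right.

**Yield Theorem** (Damm [6] in the safe case; Asada and Kobayashi [2] in general). *From a word grammar of order at most $r+1$ one can construct a tree grammar of order at most $r$ whose set of yields is the given language. If the word grammar is safe, the tree grammar can be taken safe.*

The easy translation in the other direction will be called *flattening*. Substitute $o\to o$ for $o$, and read a letter $a$ as $\lambda z.\,a\,z$, the symbol $\varepsilon$ as $\lambda z.\,z$, and $\mathsf{cat}$ as $\lambda fgz.\,f(g\,z)$. This raises all orders by one and preserves safety. A term with yield $w$ becomes $\lambda z.\,w\,z$. If a scheme generates a tree with exactly one infinite branch, its flattening prints, from top to bottom, the yields of the subtrees hanging to the left of that branch.

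In Sections 2–4, $\mathcal G$ is a tree grammar of order at most $r$.

### Runs

A *position* is the right-hand side of a specified rule, or an operand occurrence at any depth in it.

A *run* is a tree whose nodes are placed at positions. We call the neighbours of a node $t$ its *predecessor* $t^-$ and its *successors* $t^1,t^2$, writing $t^+$ for a unique successor. Every non-root node also has a pointer to one of its proper ancestors, called its *parent* $\operatorname{par}(t)$.

The root is at the right-hand side of a rule for $S$. A node $t$ at $\lambda\vec y.\,h\,N_1\cdots N_a$ has the following successors.

1. If $h$ is a terminal, there are $a$ successors, at $N_1,\dots,N_a$, each with parent $t$.
2. If $h$ is a nonterminal, there is one successor, at the right-hand side of a rule for $h$, with parent $t$. These successors and the root are called *entries*.
3. Suppose $h$ is a variable. Following parents from $t$ climbs the syntax tree of the current rule. Let $\operatorname{bind}(t)$ be the node so reached, possibly $t$ itself, whose leading abstractions bind $h$, say as their $i$-th variable. There is one successor. It is at the $i$-th operand of $\operatorname{bind}(t)^-$ and has parent $\operatorname{bind}(t)^-$. These successors are called *argument nodes*.

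The type and order of a node are those of its position. In cases 2 and 3 the successor has the type of $h$, which ensures inductively that case 3 is well defined.

This is call-by-name evaluation, with environments represented by pointers. The finite trees generated by $\mathcal G$ are obtained from its finite runs by keeping only the nodes with terminal heads. A scheme without recursion has a finite run, by normalization.

For an argument node $s$, put $v_s=s^-$ and $b_s=\operatorname{bind}(v_s)$. Then
$$b_s=\operatorname{par}(s)^+,\qquad \operatorname{ord}s<\operatorname{ord}b_s\le r.$$

For $0\le j\le r$, define a tree $T_j$ on the nodes of the run. The *father* of $t$ in $T_j$ is $\operatorname{par}(t)$ if $t$ is an argument node of order less than $j$, and is $t^-$ otherwise. Thus $T_0$ is the run itself and $T_r$ is the tree of parents. Write $x\le_j y$ if $x$ is an ancestor of $y$ in $T_j$, allowing equality. We use interval notation, such as $(x,y]_j$, for paths in $T_j$.

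**Lemma 1.** *If $i\le j$ and $x\le_j y$, then $x\le_i y$. Moreover, for each node $m$ there is a set $P(m)$ of argument nodes such that:*

- **(P1)** *distinct members of $P(m)$ have distinct parents;*
- **(P2)** *for each $j$, every argument node $s\le_j m$ of order at most $j$ belongs to $P(m)$;*
- **(P3)** *if $s\in P(m)$, then every argument node in $(b_s,v_s]_r$ belongs to $P(m)$.*

*Proof.* For $x\le_r y$ define
$$P(x,y)=\bigcup_s\bigl(\{s\}\cup P(b_s,v_s)\bigr),$$
where $s$ ranges over the argument nodes in $(x,y]_r$. This is a recursion on distance in $T_0$, since $\operatorname{par}(s)<_0b_s\le_0v_s<_0s$. We prove two claims by the same induction.

First, $\operatorname{par}$ maps $P(x,y)$ injectively into $[x,y)_0$. Indeed, the intervals $[\operatorname{par}(s),s)_0$ for $s\in(x,y]_r$ are disjoint. The parents of members of $P(b_s,v_s)$ lie in $[b_s,v_s)_0\subseteq(\operatorname{par}(s),s)_0$.

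Second, $x\le_jy$, and all argument nodes of order at most $j$ in $(x,y]_j$ belong to $P(x,y)$. Consider the edge from $\operatorname{par}(s)$ to $s$, for $s\in(x,y]_r$. If it is not an edge of $T_j$, then $s$ is an argument node of order at least $j$. Hence $b_s$ has order greater than $j$, and $T_j$ contains the path
$$\operatorname{par}(s),\ b_s,\ \dots,\ v_s,\ s.$$
Its middle part is covered by the induction hypothesis. This proves the claim.

Every edge of $T_j$ is an edge of $T_i$ or of $T_r$, so the second claim gives the first assertion of the lemma. The set $P(m)=P(\text{root},m)$ satisfies (P1)–(P3). ∎

## 3. Replays

Let $R$ be a finite run. A *colouring* is a map $\chi$ on its nodes such that $\chi(t)$ determines both the position of $t$ and the set
$$\{\chi(s): s\text{ is an argument node with }b_s=t\}.$$
It *records* a set of nodes if that set is a union of colour classes.

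Any $c$ sets are recorded by some colouring whose number of colours is bounded in terms of $\mathcal G$ and $c$ alone. To obtain it, let $\chi(t)$ consist of the position, the $c$ membership bits, and the displayed set. Both the definition and the bound proceed by induction on $\operatorname{ord}t$.

A *replay* of $(R,\chi)$ is a finite run $R^*$ of $\mathcal G$ with a map $\varphi:R^*\to R$ such that:

- **(R1)** $\varphi$ preserves the root and positions;
- **(R2)** $\varphi(\operatorname{par}t)=\operatorname{par}(\varphi t)$ whenever $t$ is not an entry;
- **(R3)** $\chi(\varphi(t^d))=\chi((\varphi t)^d)$ for every successor $t^d$ of $t$.

By (R1) and (R2), $\varphi$ commutes with $\operatorname{bind}$.

**Lemma 2 (unique lifting).** *Suppose $\chi$ records $P(m)$. Let $t$ be a node of a replay, and let $s\in R$ have parent $\varphi(t)$. If $s\in P(m)$, or if $\varphi(t)$ has a terminal head, then exactly one node $t'$ satisfies $\operatorname{par}(t')=t$ and $\varphi(t')=s$.*

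*Proof.* The terminal case is immediate. For $s\in P(m)$, use induction on the height of the subtree of the replay rooted at $t$.

The node $b=\varphi(t^+)$ has the colour of $b_s$. Hence some argument node $s'$ has $b_{s'}=b$ and $\chi(s')=\chi(s)$. It belongs to $P(m)$, and by (P1) it is the only member of $P(m)$ with this binder.

The path $(b,v_{s'}]_r$ contains no entry, and its argument nodes lie in $P(m)$ by (P3). By induction it lifts uniquely to a $T_r$-path from $t^+$, ending at some node $v$. We have $\operatorname{bind}(v)=t^+$, so $t'=v^+$ has parent $t$. By (R3) and (R2), $\varphi(t')$ belongs to $P(m)$ and has parent $\varphi(t)$. Thus $\varphi(t')=s$ by (P1).

Let $t''$ be any node with the required properties, and let $u$ be its predecessor. Then $\operatorname{bind}(u)=t^+$. So $\operatorname{bind}(\varphi u)=b$, and $(\varphi u)^+$ has the colour of $s$. Therefore $(\varphi u)^+=s'$. Uniqueness of the lifted path gives $u=v$, and so $t''=t'$. ∎

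Let $E$ be the $(r+1)$-fold iterate of $x\mapsto(r+3)^x$. The next lemma bounds, from both sides, how often a replay visits a given set.

**Lemma 3.** *For every nonempty set $F$ of nodes of $R$, there are sets $F_{\rm lo}\subseteq F_{\rm hi}$ and $3(r+1)$ auxiliary sets of nodes with the following properties.*

*(a) The set $F_{\rm lo}$ lies on one branch of $T_r$, and*
$$|F|\le E(|F_{\rm lo}|),\qquad |F_{\rm hi}|\le2^{r+1}|F|.$$

*(b) If $\chi$ records the auxiliary sets, then every replay satisfies*
$$2^{-r-1}|\varphi^{-1}F_{\rm lo}|\ \le\ |\varphi^{-1}F|\ \le\ E(h),$$
*where $h$ is the largest number of nodes of $\varphi^{-1}F_{\rm hi}$ on a $T_r$-branch of the replay.*

*Proof.* Write $\wedge_j$ for the lowest common ancestor in $T_j$. Put $F_0=G_0=F$. For $j=0,\dots,r$, choose $m_j\in F_j$ as described below, and put
$$F_{j+1}=\{x\wedge_jm_j:x\in F_j\},\qquad G_{j+1}=\{x\wedge_jy:x,y\in G_j\}.$$
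Then $F_j\subseteq G_j\subseteq G_{j+1}$ and $|G_{j+1}|\le2|G_j|$. Set $F_{\rm lo}=F_{r+1}$ and $F_{\rm hi}=G_{r+1}$.

Let $\bar F_j$ and $\bar G_j$ be the sets of $T_j$-ancestors of members of $F_j$ and $G_j$. The auxiliary sets are $\bar F_j$, $\bar G_j$ and $P(m_j)$, for $0\le j\le r$.

*Choice of $m_j$.* For $i<j$, Lemma 1 gives
$$\bar F_{i+1}\subseteq\{x:x\le_im_i\}\subseteq\bar F_i.$$
By (P2), it follows that
$$\text{every argument node of order } i<j \text{ in }\bar F_j\text{ belongs to }P(m_i).\tag{1}$$
By (P1), a node therefore has at most $r+2$ sons in $T_j$ that belong to $\bar F_j$.

Descend from the root of $T_j$, always taking a son with the most descendants in $F_j$, until no son belongs to $\bar F_j$. Let $m_j$ be the last node. The number of descendants in $F_j$ drops only on leaving a node of $F_{j+1}$, and then by a factor of at most $r+3$. Thus $|F_j|\le(r+3)^{|F_{j+1}|}$. This proves (a).

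*Lower bound.* Let $t$ be a node of the replay. Each $T_j$-son $s\in\bar F_j$ of $\varphi(t)$ gives a $T_j$-son of $t$ in $\varphi^{-1}\bar F_j$. If $s$ is an argument node of order less than $j$, use (1) and Lemma 2. Otherwise $s=(\varphi t)^d$, and we take $t^d$, using (R3). Distinct sons $s$ give distinct sons of $t$.

Consider the forest induced by $T_j$ on $\varphi^{-1}\bar F_j$. By the preceding paragraph, all its leaves lie in $\varphi^{-1}F_j$, and every node of $\varphi^{-1}(F_{j+1}\setminus F_j)$ has at least two sons. Hence
$$|\varphi^{-1}F_{j+1}|\le2|\varphi^{-1}F_j|.$$
Iterating gives the lower bound.

*Upper bound.* Let $t'$ be a $T_j$-son of $t$ in the replay. If $t'$ is an argument node of order less than $j$, put $\psi(t')=\varphi(t')$. Otherwise $t'=t^d$, and we put $\psi(t')=(\varphi t)^d$. In both cases $\psi(t')$ is a $T_j$-son of $\varphi(t)$ with the colour of $\varphi(t')$. In particular, $\varphi^{-1}\bar G_j$ is closed under $T_j$-ancestors.

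Put $h_0=|\varphi^{-1}F|$. For $j\ge1$, let $h_j$ be the largest number of nodes of $\varphi^{-1}G_j$ on a $T_{j-1}$-branch. Since $h_{r+1}=h$, it suffices to prove $h_j\le2^{h_{j+1}}$ for $0\le j\le r$.

Take a set $X$ of nodes realizing $h_j$, and let $Y$ be the tree of its $T_j$-ancestors. A node of $Y$ has at most one son in $Y$ that is an argument node of order less than $j$. For $j=0$ this is vacuous. For $j\ge1$, the set $Y$ lies on a $T_{j-1}$-branch by Lemma 1, and we apply (P2) and (P1) in the replay to the end of that branch.

The parent of an argument node has only one successor. So every node has at most two sons in $Y$, and $\psi$ is injective on them. A node with two sons in $Y$ is therefore mapped to a node with two sons in $\bar G_j$, which belongs to $G_{j+1}$. Also $X\subseteq\varphi^{-1}G_{j+1}$.

Thus each branch of the binary tree $Y$ contains at most $h_{j+1}$ nodes that branch or belong to $X$. This gives $|X|\le2^{h_{j+1}}$. ∎

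## 4. Generating replays by schemes

### The term of a node

Fix $(R,\chi)$ with colour set $Q$. For $\sigma=\sigma_1\to\dots\to\sigma_a\to o$, define $\sigma^Q$ recursively by replacing each $\sigma_i$ with $|Q|$ consecutive copies of $\sigma_i^Q$. This preserves order and homogeneity.

For each node $p$, operand number $i$ and colour $c$, choose a node $\operatorname{rep}(p,i,c)$ of colour $c$, with parent $p$, at the $i$-th operand of $p$, if there is one. Introduce a nonterminal $A_e$ for each entry $e$.

For a node $p$ at $\lambda\vec y.\,h\,N_1\cdots N_a$, of type $\sigma$, define a long term $\langle p\rangle$ of type $\sigma^Q$. It abstracts a copy $y^c$ of each variable $y$ in $\vec y$, for each $c\in Q$. Its body is
$$\begin{cases}
h\,\langle p^1\rangle\cdots\langle p^a\rangle&\text{if $h$ is a terminal},\\
A_{p^+}\,(M_{i,c})_{i\le a,\,c\in Q}&\text{if $h$ is a nonterminal},\\
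h^{\chi(p^+)}\,(M_{i,c})_{i\le a,\,c\in Q}&\text{if $h$ is a variable}.
\end{cases}$$
Here $M_{i,c}=\langle\operatorname{rep}(p,i,c)\rangle$ if the representative exists. Otherwise $M_{i,c}$ is a closed dummy term $\lambda\vec z.\,\varepsilon$.

The free variables of $\langle p\rangle$ are copies of free variables at the position of $p$. Hence the rules $A_e\to\langle e\rangle$ have order at most $r$, and they are safe if $\mathcal G$ is.

### Itineraries

A *spine* is a sequence of entries
$$\text{root}=e_0<_re_1<_r\dots<_re_\ell$$
such that $\chi$ records $P(m)$ for some $m\ge_re_\ell$. For $i<\ell$, *segment $i$* is $[e_i,e_{i+1})_r$, and *block $i$* is the $T_r$-subtree at $e_i$ with the subtree at $e_{i+1}$ removed. Block $\ell$ is the $T_r$-subtree at $e_\ell$.

An *itinerary* is a word $x=i_0\cdots i_f$ with $i_0=0$ and $i_f=\ell$, such that
$$i_g<\ell\quad\text{and}\quad\chi(e_{i_{g+1}})=\chi(e_{i_g+1})\qquad\text{for all }g<f.$$

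The scheme $\mathcal S_x$ has, for each $g$, a fresh copy of the rules $A_e\to\langle e\rangle$ for the entries $e$ in block $i_g$. In copy $g<f$, the call to $A_{e_{i_g+1}}$ is redirected to the first nonterminal $A_{e_{i_{g+1}}}$ of copy $g+1$. The start symbol is $A_{e_0}$. This scheme has no recursion.

We also use a description by $\lambda$-terms. Let $B_i$ be obtained from $\langle e_i\rangle$ by expanding the nonterminals of block $i$ and, if $i<\ell$, abstracting $A_{e_{i+1}}$. Then $\mathcal S_x$ denotes $B_{i_0}(B_{i_1}(\cdots B_{i_f}))$. For a factor $y$ of an itinerary, $B_y$ denotes the corresponding composite.

**Lemma 4.** *The run of $\mathcal S_x$ visits no dummy term. Give each node at $\langle p\rangle$ the position of $p$, and map it to $p$. The result is a replay $R_x$.*

*The nodes mapped into $[e_0,e_\ell]_r$ form a single $T_r$-path. It consists of copies of segments $i_0,\dots,i_{f-1}$, followed by a copy of $e_\ell$.*

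*If $\chi$ records the auxiliary sets of Lemma 3, then*
$$2^{-r-1}\sum_{g<f}|F_{\rm lo}\cap\text{segment }i_g|\ \le\ |\varphi^{-1}F|\ \le\ E\Bigl(\sum_{g\le f}|F_{\rm hi}\cap\text{block }i_g|\Bigr).\tag{2}$$

*Proof.* We check the rules for runs and (R1)–(R3) inductively along the run. Terminal steps are immediate. Nonterminal steps follow from the definition of an itinerary.

Suppose $t$ is at $\langle p\rangle$ and the head of $p$ is the $i$-th variable of its binder. Put $c=\chi(p^+)$ and $u=\operatorname{bind}(t)^-$. By induction, $\operatorname{bind}(p)=\varphi(u^+)$ has the colour of $(\varphi u)^+$. So some argument node $s$ has $b_s=(\varphi u)^+$ and colour $c$. It has parent $\varphi(u)$ and the same position as $p^+$. Thus $\operatorname{rep}(\varphi u,i,c)$ exists. The successor of $t$ is at its term, and (R1)–(R3) hold there.

By (P2) and Lemma 2, each segment lifts uniquely from a lift of its first node. Its last node calls the next copy. This gives the stated path.

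Within one copy, $\varphi$ preserves parents, including parents of entries other than the first. A copy $g\ge1$ can be entered only from the last node of the segment in copy $g-1$. Consequently every node mapped into $[e_0,e_\ell]_r$ lies on the stated path. Also, every $T_r$-branch visits the copies in order, and $\varphi$ is injective on its part in any one copy. Lemma 3(b) now gives (2). ∎

### Reduction to one loop

A *loop grammar* is a tree grammar with a distinguished nonterminal $A\ne S$ satisfying the following conditions.

- $A$ has two rules, *loop* and *exit*. Every other nonterminal has one rule.
- Every cycle in the graph of calls between nonterminals passes through $A$.
- For each $k\ge0$ there is a finite run in which all entries for $A$ lie on one $T_r$-branch and use, in order, the loop rule $k$ times and then the exit rule.

The run in the last condition is unique. We call it the *$k$-th run*.

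**Proposition 5.** *If $\mathcal G$ has infinitely many yields, then there is a loop grammar of order at most $r$ whose $k$-th run has a yield $w_k$ of $\mathcal G$, with $|w_k|\to\infty$. It is safe if $\mathcal G$ is.*

*Proof.* Take a finite run $R$, and let $F$ be its set of letter leaves. Colour it so as to record the auxiliary sets of Lemma 3 and $P(m)$, where $m$ is the lowest node of $F_{\rm lo}$. The number of colours is bounded independently of $R$.

The entries divide the $T_r$-path to $m$ into pieces of bounded length. By Lemma 3(a), if $|F|$ is large enough, then two pieces other than the first both meet $F_{\rm lo}$ and begin with entries $e_1<_re_2$ of the same colour.

Use the spine $e_0,e_1,e_2$. Every word $0\,1^k\,2$ is an itinerary. By (2), its replay has at least $k/2^{r+1}$ letters.

Take all the rules $A_e\to\langle e\rangle$ and identify $A_{e_1}$ with $A_{e_2}$. By Lemma 4 this is a loop grammar, and its $k$-th run is that of $\mathcal S_{01^k2}$ with the copy numbers forgotten. ∎

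## 5. Bounded outputs force equal behaviour

In this section, terms are arbitrary simply typed $\lambda$-terms over unary letters and $\mathsf{end}$. By $\eta$-expansion we assume that letters are always applied. For a closed term $M:o$, let $[M]$ be the word given by its normal form.

**Lemma 6.** *Let $X_0,X_1,\ldots$ be closed terms of type $\sigma$, and let $\mathcal K$ be a set of closed terms of type $\sigma\to o$. Suppose that for each $K\in\mathcal K$ the length of $[KX_s]$ is bounded as $s$ varies. Then there are $s<s'$ such that $[KX_s]=[KX_{s'}]$ for all $K\in\mathcal K$.*

The bound may depend on $K$, and $\mathcal K$ may be infinite.

*Proof.* We split terms into components on which reduction cannot decrease a certain weight.

*Weights.* Let $\operatorname{wt}(M)$ be the number of occurrences of variables and constants in $M$, not counting binders, minus the number of abstractions. Call $M$ *good* if every abstraction binds at least one occurrence, and $\operatorname{wt}(N)\ge1$ for every subterm of the form $PN$. Good terms have nonnegative weight. We need two facts.

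(i) *$\beta$-reduction preserves goodness and does not decrease the weight of a good term.* If $x$ occurs $k\ge1$ times in $P$, contracting $(\lambda x.P)N$ changes the weight by $(k-1)(\operatorname{wt}N-1)\ge0$. Substituting $N$ for $x$ cannot decrease the weight of an operand, and no free variable is lost. A closed good term of weight zero is linear and has no constants, so its reducts also have weight zero.

(ii) *There are finitely many closed normal good terms of a given type and weight at most $W$.* Such a term has at most $W$ constants, and each bound variable occurs at most $W+1$ times. The types of its variables are subexpressions of the given type. Every abstraction is among the leading abstractions of the whole term or of an operand of a variable. In the latter case it binds a variable of lower order than that variable. Downward induction on order therefore bounds the numbers of abstractions and occurrences, and hence the size.

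*Shapes.* For each type we define a finite set of *shapes*. Each shape has a finite ordered list of typed *components*. The type $o$ has one shape, with one component, of type $o$.

A shape of $\sigma\to\tau$ assigns a shape $b$ of $\tau$ to each shape $a$ of $\sigma$. For each component $c$ of $b$, it also specifies a set $U_{a,c}$ of components of $a$, and one of the following:

- the mark *open*; or
- provided $U_{a,c}\ne\emptyset$, a *stored* closed normal good term of weight zero and type $U_{a,c}\to c$.

Here $U_{a,c}\to c$ is the curried type formed from the types of these components. The components of the new shape are the open pairs $(a,c)$, with those types. There are finitely many shapes by (ii).

*Translation.* Given shapes for the free variables of $M$, we define a shape for $M$ and a good term $M^c$ of positive weight for each of its components.

- A variable $x$ has its given shape, and its components $x^c$ are fresh variables.
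- The component of $\mathsf{end}$ is $\mathsf{end}$. The component of a letter applied to $M$ is that letter applied to the component of $M$.
- For $\lambda x.M$ and each shape $a$ of the type of $x$, translate $M$ with this shape for $x$, and assign the resulting shape to $a$. For each component $c$, let $U_{a,c}$ consist of the $u$ such that $x^u$ is free in $M^c$. Form $\lambda(x^u)_{u\in U_{a,c}}.\,M^c$. If its weight is positive, mark $(a,c)$ open and use this term as the component. Otherwise it is closed and $U_{a,c}\neq\emptyset$; store its normal form.
- For $MN$, let $a$ be the shape of $N$. The shape of $MN$ is the one assigned to $a$ by the shape of $M$. Put
$$(MN)^c=M_{a,c}\,(N^u)_{u\in U_{a,c}},\tag{3}$$
where $M_{a,c}$ is the component $M^{(a,c)}$ or the stored term, as appropriate.

Each clause produces good terms of positive weight.

*Correctness.* Define, by induction on types, when a shape with a tuple of closed components *represents* a closed term $M$. At type $o$, the single component must be $\beta$-equal to $M$. At an arrow type, whenever a shape $a$ and a tuple $(N^u)$ represent a closed term $N$, the shape and tuple given by (3) must represent $MN$. This relation is invariant under $\beta$-conversion of the term and of the components.

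Suppose closed terms are substituted for the free variables of $M$, and representing tuples for their components. By induction on $M$, the translation then represents $M$. The variable and constant cases are immediate, and application is the definition of the relation. In the abstraction case, $\beta$-reducing (3) gives the induction hypothesis for the body. In particular, a closed term of type $o$ is $\beta$-equal to its single component.

*Conclusion.* Infinitely many $X_s$ have the same shape $a$. Restrict to these. For $K\in\mathcal K$, formula (3) gives
$$KX_s=_\beta P_K\,(X_s^u)_{u\in U_K},$$
where the right side is good, and $P_K$ and $U_K$ do not depend on $s$. By (i), for $u\in U_K$ the normal form of $X_s^u$ has weight at most $|[KX_s]|+1$. By (ii), it takes only finitely many values.

The union of all the sets $U_K$ is finite, since it consists of components of $a$. So for some $s<s'$, the terms $X_s^u$ and $X_{s'}^u$ have the same normal form for every $u$ in this union. These indices satisfy the lemma. ∎

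## 6. Proof of Theorem A

Let $L\in\mathcal L_n$ be infinite, and put $r=n-1$. By the Yield Theorem and Proposition 5, there is a loop grammar $\mathcal G$ of order at most $r$ whose yields $w_k$ lie in $L$ and satisfy $|w_k|\to\infty$. If $L\in\mathcal L_n^{\mathrm s}$, we take $\mathcal G$ safe. Every grammar constructed below is then safe too.

### Step 1. An idle cycle and a productive cycle

We will choose a large $M$ and then a much larger $N$, with $|w_N|>M$. Let $R$ be the $N$-th run of $\mathcal G$.

Call the nodes on the $T_0$-branch to its $(M+1)$-st letter leaf *middle*. Call every other node *left* or *right*, according to its side of that branch. Let $F$ be the set of the $M$ left letter leaves.

Let $e_0$ be the root, and let $e_1,\dots,e_\ell$ be the entries for $A$, where $\ell=N+1$. Colour $R$ so as to record left, middle, right, $P(e_\ell)$, and the auxiliary sets of Lemma 3. We need at most $q$ colours, with $q$ independent of $M$ and $N$. The entries $e_0,\dots,e_\ell$ form a spine.

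Call an index $i\in\{1,\dots,N\}$ *productive* if segment $i$ meets $F_{\rm lo}$. Call it *idle* if block $i$ does not meet $F_{\rm hi}$. No index is both.

Every cycle of calls passes through $A$. So a $T_r$-path within one block has length bounded in terms of $\mathcal G$. The branch containing $F_{\rm lo}$ follows some of the segments and then stays in one block. By Lemma 3(a), we can therefore fix $M$ so that there are at least $2q+1$ productive indices, for every admissible $N$.

At most $2^{r+1}M$ indices are not idle. Fix $N$ large enough that there are $q$ consecutive idle indices. There are then $i<i'$ with $\chi(e_i)=\chi(e_{i'})$ such that all letters of the word
$$\zeta=i\,(i+1)\cdots(i'-1)$$
are idle. At least $q+1$ productive indices lie on one side of this interval. Choose $j<j'$ among them with $\chi(e_j)=\chi(e_{j'})$, and put
$$\pi=j\,(j+1)\cdots(j'-1).$$

In the word $0\,1\cdots\ell$ we may insert copies of $\zeta$ just before $i$, and copies of $\pi$ just before $j$. The result is always an itinerary.

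For any itinerary $x$, Lemma 4 shows that $R_x$ is the $(|x|-2)$-th run of $\mathcal G$. Pull the labels left, middle and right back along $\varphi$. By (R3), they obey the same local rules as in $R$:

- The root is middle.
- Successors of a left node are left, and successors of a right node are right.
- A middle node that is not a leaf has exactly one middle successor. Any earlier successor is left, and any later one is right.

Hence the leaves in $\varphi^{-1}F$ spell a **prefix** of $w_{|x|-2}$. Denote this prefix by $v(x)$.

### Step 2. Two replays at once

Itineraries $x,x'$ of equal length give two maps $\varphi,\varphi'$ on the same run of $\mathcal G$. One scheme can track both maps.

For nodes $p,p'$ of $R$ at the same position, define $\langle p,p'\rangle$ as in Section 4, with $Q\times Q$ in place of $Q$:

- The operands of a terminal are $\langle p^d,p'^d\rangle$.
- A nonterminal head becomes $A_{p^+,p'^+}$.
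- A variable head receives the superscript $(\chi(p^+),\chi(p'^+))$.
- The operand with number $a$ and colours $(c,c')$ is $\langle\operatorname{rep}(p,a,c),\operatorname{rep}(p',a,c')\rangle$ if both representatives exist, and a dummy otherwise.

Let $x\otimes x'$ be the word of corresponding pairs of indices. For each letter of this word, take a copy of the rules $A_{e,e'}\to\langle e,e'\rangle$, where $e,e'$ are entries at the same position in the two blocks. Redirect calls arising from the distinguished nonterminal $A$ to the first nonterminal of the next copy.

This is well defined. The first entries of corresponding blocks are both the root, both loop entries, or both the exit entry. All nonterminals other than $A$ have a single rule.

Call this scheme $\mathcal S_{x\otimes x'}$. It has order at most $r$. Each coordinate follows the construction in Lemma 4, so the scheme visits each node $t$ of the common run at the term $\langle\varphi t,\varphi't\rangle$. As before, it denotes a composite of block terms, one for each letter of $x\otimes x'$.

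Interpret these terms in the full, finite type hierarchy over $\{0,1\}$. Interpret $\mathsf{cat}$ as disjunction, and give a leaf $\langle p,p'\rangle$ the value $1$ exactly when $p\in F$ and $p'\notin F$. Dummy leaves have value $0$. Then
$$\mathcal S_{x\otimes x'}\text{ has value }1\iff |v(x)|>|v(x')|.\tag{4}$$

The term $B_{\pi\otimes\pi}$ denotes a function from a finite set to itself. Replace $\pi$ and $\zeta$ by positive powers so that this function is idempotent and $|\pi|=|\zeta|$.

### Step 3. An increasing chain of prefixes

Let $x(s,k)$ be the itinerary with $s$ inserted copies of $\zeta$ and $k$ inserted copies of $\pi$. According to whether $i<j$ or $j<i$, it has the form
$$x_0\,\zeta^s\,x_1\,\pi^k\,x_2\qquad\text{or}\qquad x_0\,\pi^k\,x_1\,\zeta^s\,x_2.$$
Put $v(s,k)=v(x(s,k))$. By (2),
$$|v(s,k)|\ge k/2^{r+1},\qquad\text{and}\qquad \sup_s|v(s,k)|<\infty\quad\text{for each }k.\tag{5}$$

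In the block terms of Section 4, replace every letter whose node is outside $F$ by $\varepsilon$, and flatten. Let $X_s$ be the $s$-fold composite of the resulting $B_\zeta$. Let $K_k$ be the rest of the term for $x(s,k)$, applied to $\mathsf{end}$ and abstracted over this factor. Then $[K_kX_s]=v(s,k)$.

By (5) and Lemma 6, there are $s\ge0$ and $d\ge1$ such that
$$v(s+d,k)=v(s,k)\qquad\text{for all }k\ge0.\tag{6}$$
Fix these $s$ and $d$.

The itineraries $x(s+d,k)$ and $x(s,k+d)$ have equal length. By (6), they mark $v(s,k)$ and $v(s,k+d)$ as prefixes of the same word. In either of the two forms above,
$$x(s+d,k)\otimes x(s,k+d)=y_0\,Y^k\,y_1,\qquad Y=\pi\otimes\pi,\tag{7}$$
where $y_0$ and $y_1$ do not depend on $k$. Both $Y$ and $y_1$ begin with $(j,j)$.

By (4), (7) and idempotence, the truth of $|v(s,k)|>|v(s,k+d)|$ is the same for all $k\ge1$. It cannot always be true, since lengths cannot decrease forever. Thus $v(s,k)$ is a prefix of $v(s,k+d)$ for all $k\ge1$.

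For $g\ge0$, define
$$u_g=v(s,(g+1)d),\qquad u_{g+1}=u_g\,z_g.$$
Each $u_g$ is a prefix of a word of $L$, and the lengths are unbounded by (5). Therefore
$$\alpha=u_0\,z_0\,z_1\,z_2\cdots$$
is an infinite word and a limit of $L$.

### Step 4. Printing the differences

In the paired rules, keep the letter at a leaf $\langle p,p'\rangle$ only if $p\notin F$ and $p'\in F$. Replace all other letters by $\varepsilon$. The scheme for $y_0Y^{(g+1)d}y_1$ now has yield exactly $z_g$.

Take the scheme for $y_0Y^dY^dy_1$. Identify the first nonterminal of the second factor $Y^d$ with the first nonterminal of $y_1$, and call the result $A'$. This gives a loop grammar of order at most $r$ whose $g$-th run has yield $z_g$. Every entry for $A'$ is labelled $(e_j,e_j)$.

In each of these runs, all entries for $A'$ lie on one branch, and all other rewriting is deterministic. So there are finite one-hole tree contexts $U_g$, finite trees $Z_g$, and tuples of closed terms $\vec a_g$ such that
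$$S\to^*U_0[A'\vec a_0],\qquad
A'\vec a_g\xrightarrow{\text{loop}}{}^{\!*}\,U_{g+1}[A'\vec a_{g+1}],\qquad
A'\vec a_g\xrightarrow{\text{exit}}{}^{\!*}\,Z_g.$$
The word $z_g$ is the yield of $U_0[U_1[\cdots U_g[Z_g]\cdots]]$. There are two cases.

*Case 1: $e_j$ is left or right.* Every node below an entry for $A'$ is then left in both replays, or right in both. No letter below that entry is kept. Hence every $z_g$ is the yield of $U_0[\varepsilon]$. The word $\alpha=u_0z_0^\omega$ is generated by a scheme of order zero.

*Case 2: $e_j$ is middle.* The branch to each entry for $A'$ is then middle in both replays. Every leaf in a context $U_g$ is therefore left in both or right in both. So the contexts $U_g$ contain no letters, and $z_g$ is the yield of $Z_g$.

Write the two rules for $A'$ as $\lambda\vec y.\,N_{\rm loop}$ and $\lambda\vec y.\,N_{\rm exit}$. Replace them by the single rule
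$$A'\to\lambda\vec y.\ \mathsf{cat}\ N_{\rm exit}\ N_{\rm loop}.$$
The two new operands have type $o$, so safety is preserved. We obtain a scheme of order at most $r$ that generates
$$U_0\bigl[\mathsf{cat}\ Z_0\ U_1[\mathsf{cat}\ Z_1\ U_2[\cdots]]\bigr].$$
Its flattening has order at most $r+1=n$ and prints $z_0z_1z_2\cdots$. Prefixing $u_0$ in the start rule gives a scheme for $\alpha$, which is safe if $\mathcal G$ is.

### Effectiveness

The Yield Theorem is effective. The finite runs required in Proposition 5 and Step 1 can be found by search. All other constructions are finite, except for the choice of $s$ and $d$ in (6).

For that choice, write $K_k$, up to $\beta$-equality, as $J(H^kI)$. Here $J$ is a fixed closed term, $I$ is the identity, and $H=\lambda fz.\,B_\pi(fz)$. The shape of an application depends only on the shapes of its two parts. The shapes of these terms therefore form a computable, ultimately periodic sequence.

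For each argument shape we can thus compute the union of the sets $U_{K_k}$ in the proof of Lemma 6. Search for $s<s'$ such that $X_s$ and $X_{s'}$ have the same shape and the same normal forms on these components. That proof shows that the search terminates and that $d=s'-s$ satisfies (6).

This completes the proof of Theorem A. ∎
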